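\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Logarithmic derivatives on paths to infinity]{Logarithmic derivatives of entire functions on paths to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The size of $f'/f$ on paths to infinity is studied for transcendental entire functions $f$.
The main result states that $zf'(z)/f(z)\to\infty$ along some path, whatever the growth of $f$.
This answers a question of Gundersen in the affirmative, and the exponent is best possible.

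In the opposite direction, for each $1<\rho<\infty$ we construct an entire function of order and
lower order $\rho$ whose logarithmic derivative tends to zero on a sequence of closed curves around
the origin. This answers a question of Bergweiler, and a related question of Gundersen, in the negative.
The method is to read bounds for $f'/f$ as an interpolation problem on the zeros of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function of lower order $\mu(f)$. Its logarithmic derivative is
the meromorphic coefficient $F$ of the equation
\begin{equation}\label{eq:de}
  f'=Ff.
\end{equation}
By a \emph{path} we always mean a continuous curve $[0,\infty)\to\C$ which tends to infinity.
Gundersen's problem collection \cite{Gu:2017} contains four questions on the behavior of $F$ on paths.
They are Questions~3.11--3.14 in the arXiv version, and the second is due to Bergweiler.
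\begin{itemize}
\item[(Q1)] Are there a real number $\alpha$ and a path on which $|F(z)|\geq |z|^\alpha$?
\item[(Q2)] If $\mu(f)>1$, is there a path on which $F\to\infty$?
\item[(Q3)] If $\mu(f)>1$, can $\alpha$ in (Q1) be taken positive?
\item[(Q4)] If $F(z)=O(|z|^{-\alpha})$ on a path for some $\alpha>1$, does $f$ have a finite limit along that path?
\end{itemize}
To our knowledge, all four have remained open.

The known lower bounds for $F$ hold on sets which need not contain a path. Wiman--Valiron theory
\cite{H:1974} shows that $zF(z)$ is large at the maximum modulus points of most circles. For $f$ of finite
order, Miles and Rossi \cite{MR:1996} obtained a lower bound on a substantial part of many circles.
On the other hand, zero can be a deficient value of $F$; see \cite{EZ:2026} and its references.
If $f$ has finitely many zeros, then (Q1) follows from Iversen's theorem. Hayman \cite{H:1978} extended
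that theorem to meromorphic functions with few poles, but here the poles typically account for almost all of the
characteristic of $F$. Finally, the argument principle bounds $\max|F|$ on a closed curve from below only
in terms of the length of the curve, over which we have no control.

Our approach has a parallel in Gr\"ohn's work \cite{Gr:2017} on $f''+Af=0$ in the unit disc. There a solution with
prescribed zeros is sought in the form $f=ge^h$. A bound for the coefficient becomes an interpolation problem on the
zeros of $g$, and the solvability of this problem is a matter of density, by Seip's theorem \cite{S:1993}.
A similar correspondence appears for \eqref{eq:de}, in both directions. Where $F$ exceeds a given analytic
function $\kappa$ in modulus, $\kappa/F$ is a bounded solution of an interpolation problem on the zeros of $f$.
This limits the density of the zeros and leads to the answer to (Q1). For (Q2) and (Q3) we prescribe the zeros by
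an auxiliary function $g$, and choose $h$ so that the coefficient is small.

\section{Results}

Throughout, $F=f'/f$ and $M(r,f)=\max_{|z|=r}|f(z)|$. We show that the answer to (Q1) is affirmative,
and that the answers to (Q2), (Q3) and (Q4) are negative.

\subsection{Lower bounds on paths}

The main result says that $\alpha=-1$ is always admissible in (Q1).

\begin{theorem}\label{th:path}
Let $f$ be a transcendental entire function.
\begin{enumerate}
\item[\rm (a)] There is a path on which $zF(z)\to\infty$.
\item[\rm (b)] If $0<\tau<\min\{\mu(f)/2,\,1/4\}$, then there is a path on which $|zF(z)|\geq|z|^\tau$.
\end{enumerate}
\end{theorem}

No rate can be specified in (a). If $a_k>0$ and $a_{k+1}\geq 4a_k$, then $f(z)=\prod_k(1-z/a_k)$ satisfies
$|zF(z)|\leq 2k+2$ for $|z|=2a_k$, and $a_k$ may increase arbitrarily fast. It is also essential that $f$ is
entire. For $f(z)=\prod_k (2^k-z)/(2^k+z)$, the function $zF(z)$ is bounded on the circles $|z|=2^{k+1/2}$.

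Theorem~\ref{th:path} is deduced from the following alternative, in which nothing is assumed about
the length or the shape of $\partial D$.

\begin{proposition}\label{prop:alt}
For each $0<\tau<1/4$ there is a constant $C=C(\tau)$ with the following property. Let $f\not\equiv0$ be entire,
let $D\neq\C$ be a simply connected domain containing the origin, and put $r=\dist(0,\partial D)$.
Suppose that $K\geq1$ and
\begin{equation}\label{eq:bdry}
  |zF(z)|\leq K\,(|z|/r)^\tau,\quad z\in\partial D.
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item[\rm (i)] The domain $D$ contains a path on which $|zF(z)|>K(|z|/r)^\tau$.
\item[\rm (ii)] In the disc $|z|<r/2$ we have $f=ge^h$, where $g$ is a polynomial of degree at most $CK^2$
with all its zeros in this disc, $h$ is analytic, and $|h'(z)|\leq CK^2/r$ for $|z|\leq r/4$.
\end{enumerate}
\end{proposition}

The idea is as follows. Let $V$ be a bounded component of $\{|F|>|\kappa|\}$, and suppose for simplicity that the
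zeros $z_1,\dots,z_N$ of $f$ in $V$ are simple. The function $B=\kappa/F$ satisfies $B(z_n)=0$ and
$B'(z_n)=\kappa(z_n)$. Since $|B|=1$ on $\partial V$, the derivative $B'$ turns out to be the analytic function
of least $L^2(V)$-norm which takes these values, and the square of its norm is $\pi N$. As $\kappa$ solves
the same interpolation problem, we get the density bound
\begin{equation*}
  \pi N\leq\int_V|\kappa|^2\,dm,
\end{equation*}
where $dm$ is area measure. A weighted form of this bound controls both factors in (ii).

\subsection{Functions with small logarithmic derivative on closed curves}

Every path meets all but finitely many of the curves in the next theorem. Hence the theorem answers
(Q2) and (Q3) in the negative, even for functions of finite order and regular growth.

\begin{theorem}\label{th:example}
Let $1<\rho<\infty$ and $\rho/(2\rho-1)<\sigma<1$. Then there are an entire function $f$, constants $c,C>0$
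and Jordan curves $\gamma_k$ surrounding the origin such that
\begin{equation*}
  cr^\rho\leq\log M(r,f)\leq Cr^\rho
\end{equation*}
for all large $r$, $\dist(0,\gamma_k)\to\infty$, and $|F(z)|\leq|z|^{\sigma-1}$ for all $z\in\gamma_k$.
\end{theorem}

The function $f$ is a product of two factors, which are large in disjoint regions and take turns in slowing down.
The curve $\gamma_k$ crosses each region at a radius where the corresponding factor is slow. The number
$\rho/(2\rho-1)$ arises because the two regions must fit around the origin, as it does in the
Bank--Laine problem \cite{BE:2017}.

For functions of lower order $\rho>1$, every $\alpha<-3/4$ is therefore admissible in (Q1), while any
$\alpha>(1-\rho)/(2\rho-1)$ may fail. We do not determine the exact threshold for a given~$\rho$.

\subsection{Limits along paths}

The answer to (Q4) is affirmative for rays \cite{Gu:2017}. For general paths no decay of $F$ is sufficient.
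This is a direct consequence of tangential approximation, and is included to complete the picture.

\begin{proposition}\label{prop:limit}
Let $\varphi$ be a positive continuous function on $[1,\infty)$. There are a transcendental entire function $f$
and a path on which $|F(z)|\leq\varphi(|z|)$, but along which $f$ has no limit, finite or infinite.
\end{proposition}

\section{Proofs of the results}

We begin with the weighted density bound. Its proof replaces $1/B$ by $\overline{B}$ on the boundary and then
applies Stokes' formula. This is a classical device in area inequalities; compare \cite{ATU:1972}.

\begin{lemma}\label{lemma:density}
Let $f\not\equiv0$ be entire, and let $V$ be a bounded open set. Let $\kappa$ and $\omega$ be analytic and zero-free
near $\overline V$, with $|\omega|\leq M\re\omega$ for a constant $M\geq1$. Suppose that $|F|>|\kappa|$ in $V$ and
$|F|=|\kappa|$ on $\partial V$. Let $z_n$ be the distinct zeros of $f$ in $V$, let $m_n$ be their multiplicities,
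and put $J=\int_V|\kappa|^2|\omega|\,dm$. Then
\begin{equation}\label{eq:density}
  \pi\sum_n m_n|\omega(z_n)|\leq M^3J,
\end{equation}
and for every disc $\Delta$ of radius $t$,
\begin{equation}\label{eq:mean}
  \int_{V\cap\Delta}|\omega F|\,dm\leq\int_{V\cap\Delta}|\omega\kappa|\,dm+4M^3Jt.
\end{equation}
\end{lemma}

\begin{proof}
The function $B=\kappa/F$ is analytic near $\overline V$, with $|B|<1$ in $V$ and $|B|=1$ on $\partial V$.
In particular, $\partial V$ consists of finitely many analytic arcs. The zeros of $B$ in $V$ are the points $z_n$, and
\begin{equation}\label{eq:interp}
  B'(z_n)=\kappa(z_n)/m_n.
\end{equation}
If $\Theta$ is analytic near $\overline V$, then Stokes' formula and the residue theorem give
\begin{equation*}
  \int_V\Theta\,\overline{B'}\,dm=\frac1{2i}\int_{\partial V}\Theta\overline B\,dz
  =\frac1{2i}\int_{\partial V}\frac{\Theta}{B}\,dz=\pi\sum_n\frac{\Theta(z_n)}{B'(z_n)}.
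\end{equation*}
We take $\Theta=\omega B'$ and $\Theta=\omega\kappa$, and use \eqref{eq:interp}, to obtain
\begin{equation*}
  \int_V\omega|B'|^2\,dm=\pi\sum_n\omega(z_n),\qquad
  \int_V\omega\kappa\overline{B'}\,dm=\pi\sum_n m_n\omega(z_n).
\end{equation*}
Put $S=\pi\sum_n m_n\re\omega(z_n)$. Since $m_n\geq1$, the first identity shows that
$\int_V|B'|^2\re\omega\,dm\leq S$. By the second identity and the Cauchy--Schwarz inequality,
\begin{equation*}
  S\leq\int_V|\omega\kappa B'|\,dm\leq M\int_V|\kappa B'|\re\omega\,dm\leq M(JS)^{1/2}.
\end{equation*}
Hence $S\leq M^2J$. This proves \eqref{eq:density}, and also gives
\begin{equation}\label{eq:kb}
  \int_V|\omega\kappa B'|\,dm\leq M^2J.
\end{equation}

Next, apply the Cauchy--Pompeiu formula to $\omega\kappa\overline B$. This function equals $\omega F$ on $\partial V$,
so the boundary integral can be evaluated by residues. For $z\in V\setminus\{z_n\}$ we find
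\begin{equation*}
  \omega(z)F(z)=\omega(z)\kappa(z)\overline{B(z)}+\sum_n\frac{m_n\omega(z_n)}{z-z_n}
  -\frac1\pi\int_V\frac{\omega(\zeta)\kappa(\zeta)\overline{B'(\zeta)}}{z-\zeta}\,dm(\zeta).
\end{equation*}
Since
\begin{equation}\label{eq:kernel}
  \int_\Delta\frac{dm(z)}{|z-\zeta|}\leq2\pi t,\quad\zeta\in\C,
\end{equation}
the estimate \eqref{eq:mean} follows from \eqref{eq:density} and \eqref{eq:kb}.
\end{proof}

The second lemma is elementary. In each application $W$ is defined by a real-analytic inequality which makes sense
near $\overline W$, and so the hypothesis on circles is satisfied.

\begin{lemma}\label{lemma:top}
Let $W\subset\C$ be an open set whose intersection with each circle $|z|=R$ has finitely many components.
If $W$ has an unbounded component, then $W$ contains a simple polygonal path. Otherwise, for each $R>0$ there is a
bounded simply connected domain $D\supset\{|z|<R\}$ such that $\partial D\cap W=\emptyset$.
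\end{lemma}

\begin{proof}
Let $U$ be an unbounded component, and let $n$ be so large that $U$ meets $\{|z|<n\}$. Each component of
$U\cap\{|z|>n\}$ borders one of the finitely many arcs of $U\cap\{|z|=n\}$, and each arc borders only one such
component. Hence one of these components, say $U_n$, is unbounded. Repeating the argument, we obtain unbounded
domains $U_n\supset U_{n+1}\supset\dotsb$ with $U_k\subset\{|z|>k\}$. Choose a point in each $U_k$, join it to the
next one by a polygonal arc in $U_k$, and erase the loops.

If all components are bounded, let $\Omega$ be the union of $\{|z|<R\}$ and the finitely many components which meet
$\{|z|=R\}$. Then $\Omega$ is a bounded domain, and $\partial\Omega\cap W=\emptyset$. Let $X$ be the unbounded component
of $\C\setminus\Omega$. The component $D$ of $\C\setminus X$ containing $\Omega$ is bounded and simply connected, and
$\partial D\subset\partial\Omega$.
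\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Choose $0<\gamma<1/2$ such that $\beta=\tau/\gamma<1/2$, and then choose $s$ with $2\beta<s<1$.
In this proof, $C$ denotes positive constants which depend only on $\tau$.

We first construct the functions $\kappa$ and $\omega$. Let $\psi$ map the unit disc $\D$ conformally onto $D$ with
$\psi(0)=0$. By Koebe's theorem, $|\psi'(0)|\leq4r$. Prawitz's inequality and the growth theorem
\cite[Chapter~2]{D:1983} give, since $\gamma<1/2$,
\begin{equation*}
  \sup_{0<t<1}\int_0^{2\pi}|\psi(te^{i\theta})|^\gamma\,d\theta\leq C|\psi'(0)|^\gamma\leq Cr^\gamma.
\end{equation*}
Therefore $(|z|/r)^\gamma$ has a harmonic majorant $U$ in $D$ with $U(0)\leq C$. Let $\Psi$ be analytic in $D$, with
$\re\Psi=1+U$ and $\Psi(0)>0$. Then
\begin{equation}\label{eq:Psi}
  \re\Psi(z)\geq\max\big\{1,(|z|/r)^\gamma\big\},\quad z\in D.
\end{equation}
Since $\re\Psi>0$ in $|z|<r$, we also have $|\Psi(z)|\leq3\Psi(0)\leq C$ for $|z|\leq r/2$.

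As $D$ is simply connected, there are points $a,b\notin D$ with $|a|=r$ and $|b|=2r$. Define analytic functions
in $D$ by
\begin{equation*}
  \kappa(z)=\frac{3K\,\Psi(z)^\beta}{\sqrt{(z-a)(z-b)}},\qquad\omega(z)=\Psi(z)^{-s}.
\end{equation*}
Then $|\omega|\leq M\re\omega$ with $M=1/\cos(\pi s/2)$, and
\begin{equation}\label{eq:inner}
  |\kappa(z)|\leq CK/r,\quad 1/C\leq|\omega(z)|\leq1,\qquad|z|\leq r/2.
\end{equation}
By \eqref{eq:Psi}, the inequality $|a-b|\geq r$ and the substitution $z=r\zeta$,
\begin{equation}\label{eq:J}
  \int_D|\kappa|^2|\omega|\,dm\leq9K^2\int_\C\frac{\min\{1,(r/|z|)^{\gamma(s-2\beta)}\}}{|z-a|\,|z-b|}\,dm(z)\leq CK^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:minorant}
  |\kappa(z)|\geq\frac{3K(|z|/r)^\tau}{\sqrt{(|z|+r)(|z|+2r)}},\quad z\in D.
\end{equation}
The right-hand side is continuous in $\C$, and it is strictly greater than $K(|z|/r)^\tau/|z|$ when $|z|\geq r$.

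Let $W=\{z\in D:|F(z)|>|\kappa(z)|\}$. By \eqref{eq:bdry} and \eqref{eq:minorant}, each point of $\partial D$ has a
neighborhood which does not meet $W$. Thus $\overline W\subset D$. If $W$ has an unbounded component, then
Lemma~\ref{lemma:top} and \eqref{eq:minorant} give (i).

Suppose that all components of $W$ are bounded, and let $V$ be the union of those which meet the closure of
$\Delta=\{|z|<r/2\}$. Only finitely many of them meet $\partial\Delta$, so $V$ is bounded. All zeros of $f$ in
$\Delta$ belong to $V$. Let $g$ be a polynomial with precisely these zeros, counted with multiplicities, and write
$f=ge^h$ in $\Delta$. We apply Lemma~\ref{lemma:density}, in which $J\leq CK^2$ by \eqref{eq:J}. From
\eqref{eq:density} and \eqref{eq:inner} we get $\deg g\leq CK^2$. Since $|F|\leq|\kappa|$ in $\Delta\setminus V$, the
estimates \eqref{eq:mean} and \eqref{eq:inner} yield
\begin{equation*}
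  \int_\Delta|F|\,dm\leq CKr+CK^2r\leq CK^2r.
\end{equation*}
By \eqref{eq:kernel}, a bound of the same form holds for $g'/g$, and hence for $h'=F-g'/g$. The mean value property
on discs of radius $r/4$ now gives $|h'(z)|\leq CK^2/r$ for $|z|\leq r/4$. This is (ii).
\end{proof}

The division into two cases in the next proof is in the spirit of \cite{H:1978}.

\begin{proof}[Proof of Theorem~\ref{th:path}]
Write $G(z)=zF(z)$. Suppose first that alternative (ii) of Proposition~\ref{prop:alt} holds for a sequence of radii
$r\to\infty$, with a fixed $\tau$ and with $K=K(r)$. Normalize $g$ as $z^m\prod(1-z/z_n)$, so that $e^{h(0)}$ is the
first non-zero Taylor coefficient of $f$. Then
\begin{equation}\label{eq:growth}
  \log M(r/4,f)=O(K^2\log r)
\end{equation}
along the sequence. If $K$ is independent of $r$, then $f$ has finitely many zeros, $g$ is eventually independent
of $r$, and the bound for $h'$ forces $h'\equiv0$. As $f$ is transcendental, we conclude that
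\begin{equation}\label{eq:fails}
  \text{for fixed $K$ and $\tau$, alternative (ii) fails for all large $r$.}
\end{equation}

(b) Suppose that $W=\{|G(z)|>|z|^\tau\}$ contains no path. By Lemma~\ref{lemma:top}, there are bounded simply connected
domains $D\ni0$, with $r=\dist(0,\partial D)$ arbitrarily large, such that $|G(z)|\leq|z|^\tau$ on $\partial D$. This is
\eqref{eq:bdry} with $K=r^\tau$. A bounded domain contains no path, so (ii) holds. Now \eqref{eq:growth} gives
$\mu(f)\leq2\tau$, contrary to the assumption.

(a) We use Proposition~\ref{prop:alt} with $\tau=1/8$. Assume first that $|G|<K$ on some path, where $K\geq1$.
By Lemma~\ref{lemma:top}, there is a simple polygonal path with the same property. Let $L$ be a tail of it which is far
from the origin. Then $D=\C\setminus L$ is a simply connected domain satisfying \eqref{eq:bdry}. By \eqref{eq:fails},
alternative (i) holds, and $G\to\infty$ on the path given there.

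Assume next that $G$ is unbounded on every path. For each positive integer $n$, the set $\{|G|>n\}$ contains a
path $\Gamma_n$. Otherwise Lemma~\ref{lemma:top} would provide bounded domains $D$ satisfying \eqref{eq:bdry} with
$K=n$ and $r$ arbitrarily large, contrary to \eqref{eq:fails}. Passing to a tail, we may suppose that $\Gamma_n$ lies
in the open set
\begin{equation*}
  O_n=\{z:|z|>n,\ |G(z)|>n\}.
\end{equation*}
Let $w_n$ be the initial point of $\Gamma_n$.

The set $\{|G|<n+1\}$ contains no path. By Lemma~\ref{lemma:top}, there is a bounded simply connected domain $D_n$
which contains $w_n$, $w_{n+1}$ and $\{|z|\leq n\}$, such that $|G|\geq n+1$ on $\partial D_n$. The boundary
$\partial D_n$ is connected and meets both $\Gamma_n$ and $\Gamma_{n+1}$. Hence
$\Gamma_n\cup\partial D_n\cup\Gamma_{n+1}$ is a connected subset of $O_n$, and $w_n$ can be joined to $w_{n+1}$ by an arc
in $O_n$. These arcs form a path on which $G\to\infty$.
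\end{proof}

For Theorem~\ref{th:example} we need a standard estimate of Gundersen \cite[Theorem~3]{Gu:1988}. If $f$ is a
transcendental entire function, then there is a set $E\subset(1,\infty)$ of finite logarithmic measure such that
\begin{equation}\label{eq:gund}
  \left|\frac{f'(z)}{f(z)}\right|=O\!\left(\frac{T(2r,f)}{r}\,(\log r)^2\log T(2r,f)\right),
  \quad|z|=r\to\infty,\ r\notin E.
\end{equation}
Here $T(r,f)\leq\log^+M(r,f)$ is the Nevanlinna characteristic. The passage from a function defined in a region to a
global one by means of a Cauchy integral, used below, is classical.

\begin{proof}[Proof of Theorem~\ref{th:example}]
Choose $\lambda$ and $\nu$ with $\rho/(2\rho-1)<\lambda<\nu<\sigma$. Then $1/\lambda+1/\rho<2$, so there is
$0<\delta<\pi/8$ such that
\begin{equation}\label{eq:delta}
  (\pi/2+3\delta)(1/\lambda+1/\rho)\leq\pi.
\end{equation}

We first prescribe the growth of the two factors. Put $a_1=1$, and
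\begin{equation*}
  b_k=\frac{\rho-\lambda}{\nu-\lambda}\,a_k,\qquad a_{k+1}=\frac{2\rho-\nu}{\rho}\,b_k.
\end{equation*}
For $j=1,2$ define a continuous function $p_j$ on $\R$ as follows. If $k\equiv j\pmod2$, then $p_j$ has slope $\lambda$
on $[a_k,b_k]$ and slope $2\rho$ on $[b_k,a_{k+1}]$. Elsewhere $p_j(t)=\rho t$. The choice of $a_k$ and $b_k$ makes
this consistent, and
\begin{equation}\label{eq:p}
  \max\{p_1(t),p_2(t)\}=\rho t,\qquad p_j(b_k)=\nu b_k\quad\text{for }k\equiv j\pmod2.
\end{equation}
Also, $p_j(t)\geq\nu t$ for $t\geq0$. Almost everywhere, $\lambda\leq p_j'\leq2\rho$ and
$1/p_1'+1/p_2'\leq1/\lambda+1/\rho$.

For a large constant $L$, define entire functions
\begin{equation*}
  \psi_j(\zeta)=\frac1{L\sqrt\pi}\int_\R p_j(t)\,e^{-(\zeta-t)^2/L^2}\,dt.
\end{equation*}
On the real line, $\psi_j-p_j$ is bounded and $\lambda\leq\psi_j'\leq2\rho$. By Jensen's inequality and
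\eqref{eq:delta}, the angles $\theta_j(\xi)=(\pi/2+3\delta)/\psi_j'(\xi)$ satisfy
\begin{equation}\label{eq:angles}
  \theta_1(\xi)+\theta_2(\xi)\leq\pi,\quad\xi\in\R.
\end{equation}
Since $p_j'$ is bounded, $\psi_j''=O(1/L)$ uniformly in the strip $|\im\zeta|\leq\pi$. We fix $L$ so large that
\begin{equation}\label{eq:taylor}
  \big|\psi_j(\xi+i\eta)-\psi_j(\xi)-i\eta\psi_j'(\xi)\big|\leq\delta/2,\quad\xi\in\R,\ |\eta|\leq\pi.
\end{equation}

Next we prescribe the zeros. Write $z=e^{\xi+i\eta}$ with $|\eta|\leq\pi$. In the region
$S_j=\{|\eta|<\theta_j(\xi)\}$ consider the analytic functions
\begin{equation*}
  \phi_j(z)=\exp\psi_j(\xi+i\eta),\qquad g_j=1+e^{\phi_j}.
\end{equation*}
They satisfy
\begin{equation}\label{eq:phi}
  \log|\phi_j(z)|=p_j(\log|z|)+O(1),\qquad z\phi_j'(z)=O(|\phi_j(z)|).
\end{equation}
Choose $r_0>0$ such that $|\phi_j|<1$ for $|z|\leq r_0$. Let $\chi$ and $\chi_0$ be smooth functions from $\R$ to $[0,1]$
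such that
\begin{align*}
  \chi(t)&=1\ \text{ for }t\leq\pi/2+\delta, & \chi(t)&=0\ \text{ for }t\geq\pi/2+2\delta,\\
  \chi_0(t)&=1\ \text{ for }t\geq r_0, & \chi_0(t)&=0\ \text{ for }t\leq r_0/2.
\end{align*}
The function $\chi_j(z)=\chi\big(|\eta|\psi_j'(\xi)\big)\chi_0(|z|)$ is smooth in $\C$, its support lies in $S_j$, and
$|\nabla\chi_j(z)|=O(1/|z|)$.

At the points of $S_j$ where $|\eta|\psi_j'(\xi)\geq\pi/2+\delta$, the estimate \eqref{eq:taylor} gives
$\pi/2+\delta/2\leq|\im\psi_j|<\pi$. Hence $\re\phi_j\leq-|\phi_j|\sin(\delta/2)$ at these points. It follows that
$\chi_j=1$ near every zero of $g_j$. By \eqref{eq:phi}, it also follows that $g_j'/g_j$ and $\log|g_j|$ tend to zero
faster than any power of $1/|z|$ on the support of $\nabla\chi_j$. Consequently,
\begin{equation*}
  u_j(z)=\frac1\pi\int_\C\frac{\dbar\chi_j(\zeta)}{z-\zeta}\,\frac{g_j'(\zeta)}{g_j(\zeta)}\,dm(\zeta)
\end{equation*}
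is a smooth solution of $\dbar u_j=(g_j'/g_j)\,\dbar\chi_j$, and $u_j(z)=O(1/|z|)$ as $z\to\infty$. The function
\begin{equation*}
  F_j=\chi_j\,\frac{g_j'}{g_j}-u_j
\end{equation*}
is therefore meromorphic in $\C$. Its poles are the zeros of $g_j$. They are simple, and the residues are positive
integers. Let $f_j$ be a non-trivial solution of $f_j'=F_jf_j$, which is then entire. Where $\chi_j=1$ we have
$f_j=g_je^{h_j}$ locally, with $h_j'=-u_j$, while
\begin{equation}\label{eq:outside}
  F_j(z)=O(1/|z|),\quad z\notin S_j.
\end{equation}

The real function $v_j=\log|f_j|-\chi_j\log|g_j|$ extends smoothly to $\C$, and
\begin{equation*}
  2\partial v_j=-u_j-2\log|g_j|\,\partial\chi_j=O(1/|z|).
\end{equation*}
Hence $\log|f_j|=\chi_j\log|g_j|+O(\log|z|)$. Together with \eqref{eq:phi}, this gives, for large $r$,
\begin{equation}\label{eq:fj}
  c\,e^{p_j(\log r)}\leq\log|f_j(r)|\leq\log M(r,f_j)\leq Ce^{p_j(\log r)},
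\end{equation}
and $\log|f_j(-r)|=O(\log r)$. Define
\begin{equation*}
  f(z)=f_1(z)f_2(-z).
\end{equation*}
By \eqref{eq:p} and \eqref{eq:fj}, $\log M(r,f)$ lies between two positive multiples of $r^\rho$ for large $r$.
For the lower bound, evaluate $f$ at $r$ and at $-r$.

It remains to find the curves. Let $k$ be large and $j\equiv k\pmod2$. By \eqref{eq:p} and \eqref{eq:fj}, we have
$T(4e^{b_k},f_j)=O(e^{\nu b_k})$. Thus \eqref{eq:gund} provides a radius $r_k\in[e^{b_k},2e^{b_k}]$ such that
\begin{equation}\label{eq:circle}
  F_j(z)=O\big(|z|^{\nu-1}(\log|z|)^3\big),\quad|z|=r_k.
\end{equation}
For large $k$ we have $r_{2k-1}<r_{2k}$. Let $\gamma_k$ be the Jordan curve formed by the circular arcs
\begin{equation*}
  \{|z|=r_{2k-1},\ |\eta|\leq\theta_1(\xi)\},\qquad\{|z|=r_{2k},\ |\eta|\geq\theta_1(\xi)\},
\end{equation*}
and the two arcs $\{r_{2k-1}\leq|z|\leq r_{2k},\ \eta=\pm\theta_1(\xi)\}$. It surrounds the origin.

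Each $z\in\gamma_k$ satisfies $|z|=r_{2k-1}$ or $z\notin S_1$. By \eqref{eq:angles}, it also satisfies $|z|=r_{2k}$ or
$-z\notin S_2$. Therefore \eqref{eq:outside} and \eqref{eq:circle} give
\begin{equation*}
  F(z)=F_1(z)-F_2(-z)=O\big(|z|^{\nu-1}(\log|z|)^3\big),\quad z\in\gamma_k.
\end{equation*}
Since $\nu<\sigma$, the assertion follows after finitely many curves are discarded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Consider the spiral $z(t)=te^{i\theta(t)}$, $t\geq1$, where $\theta'=2/\varphi$. Then $|z'(t)|\geq2/\varphi(t)$.
The spiral is closed and nowhere dense, and its complement in the Riemann sphere is connected and locally connected
at infinity. By the theorem of Keldysh and Lavrentiev \cite[Chapter~IV]{Ga:1987}, every continuous function on such a set
can be approximated by an entire function within any positive continuous error. Hence there is an entire function $F$
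such that
\begin{equation*}
  \left|F(z(t))-\frac{i}{z'(t)}\right|\leq\frac1{t^2|z'(t)|},\quad t\geq1.
\end{equation*}
In particular, $|F(z(t))|\leq2/|z'(t)|\leq\varphi(t)$. Let $f$ be a non-trivial solution of \eqref{eq:de}. Since
$|F(z(t))z'(t)-i|\leq t^{-2}$, the product $e^{-it}f(z(t))$ tends to a finite non-zero limit. Thus $f$ has no limit
along the spiral. Being zero-free and non-constant, $f$ is transcendental.
\end{proof}

\end{document}
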